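\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremC}{Theorem C}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\geo}{\mathrm{geo}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title[Geometric fundamental groups of arithmetic schemes]{A short proof that geometric fundamental groups of arithmetic schemes are FAb}
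\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Steklov showed that the geometric part of the \'etale fundamental group of an arithmetic scheme is FAb. He deduced this from a finiteness theorem for Galois coinvariants over finitely generated fields. We give a short proof of both results in their original generality. It needs no alterations, Albanese torsors, Weil restrictions or existence theorems for integral points. The arithmetic inputs are Weil's bound for the Frobenius eigenvalues of a Jacobian and the finiteness of the narrow Hilbert class field.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix a number field $F$ with ring of integers $\cO_F$. By an \emph{arithmetic scheme} we mean a normal scheme $\X$ with a flat, surjective, finite type morphism to $\Spec(\cO_F)$ whose generic fiber $\X_F$ is geometrically connected. The geometric part of its fundamental group is
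\[
\pi_1^{\geo}(\X/\cO_F):=\im\bigl(\pi_1(\X_{\overline F})\to\pi_1(\X)\bigr).
\]
Answering a question of Bost--Charles \cite{BC}, Chenal \cite{Che} and Keller--Pagano \cite{KP} showed that this group can be infinite, even for a regular surface over $\Z$ with a section. Steklov \cite{Ste} then proved that it is always \emph{FAb}, that is, all of its open subgroups have finite abelianization. The purpose of this note is to simplify his proof. We keep the lettering of his theorems.

\begin{theoremA}[Steklov; see Theorem \ref{thm:A}]
For every arithmetic scheme $\X/\cO_F$, the group $\pi_1^{\geo}(\X/\cO_F)$ is FAb.
\end{theoremA}

\subsection{Galois coinvariants}
Behind Theorem A lies a statement about varieties over finitely generated fields.

\begin{theoremC}[Steklov; see Theorem \ref{thm:C}]
Let $k$ be a finitely generated field of characteristic $p\geq0$, and let $X/k$ be a variety that is geometrically connected and geometrically unibranch. Let $L/k$ be a Galois extension, finite or not, with $e\Gal(L/k)^\ab=0$ for some $e\geq1$.
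\begin{enumerate}
\item The group $\bigl[\pi_1(X_{\bar k})^{\ab,(p')}\bigr]_{\Gal_L}$ is finite. Its order divides an integer depending only on $X/k$ and $e$.
\item Suppose that $\pi_1(X)\to\Gal_k$ has a section, and let $\Gal_k$ act on $\pi_1(X_{\bar k})$ by conjugation through it. Then $H^{\ab,(p')}$ is finite for every open subgroup $H$ of $\bigl[\pi_1(X_{\bar k})\bigr]_{\Gal_L}$. For $p=0$ the latter group is therefore FAb.
\end{enumerate}
\end{theoremC}

The uniform bound in (1) is a small addition to the statement in \cite{Ste}.

In \cite{Ste}, Theorem C is reduced to semi-abelian varieties. This uses de Jong's alterations \cite{dJ}, a study of Albanese torsors under inseparable base change, a theorem of Spie\ss--Szamuely \cite{SS}, and Weil restriction. Theorem A is then deduced using an integral point, supplied by the theorem of Rumely and Moret-Bailly \cite{MB}. Three observations let us omit all of these steps.

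First, finiteness follows from a property of single Galois elements: on each $\ell$-part, \emph{some} element satisfies a fixed integer polynomial whose roots lie outside the unit circle (Proposition \ref{prop:criterion}). This property does not mention $L$. It passes to quotients, and it may be checked after extending $k$, even transcendentally.

Second, after a purely transcendental extension a single curve carries the whole geometric fundamental group. This curve is the preimage of the generic line through the origin under an \'etale chart (Lemma \ref{lem:line}). For curves, the property above follows from Weil's bound.

Third, Theorem A needs no integral point. The quotient $\pi_1(\X)/\pi_1^{\geo}(\X/\cO_F)$ is a Galois group over $F$, and the multiplicities of the fibers of $\X$ bound its ramification (Lemma \ref{lem:constants}).

The same criterion gives Steklov's Theorem D on \'etale cohomology (Theorem \ref{thm:D}). There we use the same cohomological results as he does, and nothing else in this note depends on them. His Theorem B is a separate construction of examples, which we do not treat.

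\subsection{Related work}
The idea of playing determinants against Frobenius weights in this problem is Steklov's. Our Proposition \ref{prop:criterion} reworks \cite[Proposition 2.2]{Ste}. It handles free and torsion parts in one step and allows several weights at once, but it does not give his explicit constant. We also follow \cite{Ste} in using two residue characteristics, and in passing to a finite cover to treat open subgroups. Working with a Galois element that satisfies an integer polynomial is familiar from Hrushovski's proof of the Manin--Mumford conjecture \cite{Hru}.

The prototype of Theorem C is the finiteness theorem of Katz--Lang \cite{KL}, which concerns $L=k$ and is also proved by passing to curves and specializing to finite fields. Lemma \ref{lem:line} is a form of Bertini's irreducibility theorem \cite[Th\'eor\`eme 6.3]{Jou}; see Koll\'ar \cite{Kol} for related uses of curves through a fixed point. We claim no novelty for it and include its short proof.

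Schmidt \cite{Sch} combined \cite{KL} with ramification theory to show that $\pi_1(\X)$ is FAb. Lemma \ref{lem:constants} is in the spirit of his work, and we recover his result in Corollary \ref{cor:schmidt}. For N\'eron models of abelian varieties, Theorem A was first proved by Lu \cite{Lu}, by means of Faltings heights.

\subsection*{Notation}
A \textbf{variety} is a scheme of finite type over a field. We write $\bar k$ for a separable closure of $k$ and $\Gal_k=\Gal(\bar k/k)$, and we omit base points. The maximal prime-to-$p$ quotient of a profinite group $G$ is $G^{(p')}$, which means $G$ itself if $p=0$. A \textbf{$G$-module} is an abelian profinite group $\Lambda=\prod_\ell\Lambda_\ell$ with a continuous $G$-action, where $\Lambda_\ell$ denotes the pro-$\ell$ part. If a group $N$ acts on a profinite group $\Pi$, the \textbf{coinvariants} $[\Pi]_N$ are the largest profinite quotient of $\Pi$ on which $N$ acts trivially.

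\section{Galois representations}

\subsection{A finiteness criterion}

\begin{defi}
Let $G$ be a profinite group. A $G$-module $\Lambda$ is \textbf{expanding} if there are an integer $n\geq0$ and a nonzero polynomial $P\in\Z[t]$, all of whose complex roots have absolute value $>1$, such that for every prime $\ell$:
\begin{itemize}
\item the $\Z_\ell$-module $\Lambda_\ell$ is generated by $n$ elements, and
\item $P(\varphi)\Lambda_\ell=0$ for some $\varphi\in G$, which may depend on $\ell$.
\end{itemize}
\end{defi}

\begin{rem}\label{rem:quotient}
Let $\Lambda'\twoheadrightarrow\Lambda$ be a surjection from a $G'$-module to a $G$-module, equivariant along some homomorphism $G'\to G$. If $\Lambda'$ is expanding, then so is $\Lambda$, with the same $n$ and $P$.
\end{rem}

\begin{prop}\label{prop:criterion}
Let $\Lambda$ be an expanding $G$-module and $e\geq1$. There is an integer $D>0$ such that, for every closed normal subgroup $N\subset G$ with $e(G/N)^\ab=0$, the group $[\Lambda]_N$ is finite of order dividing $D$.
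\end{prop}

\begin{proof}
For $1\leq r\leq n$, the polynomials
\[
P(t_1),\ \dots,\ P(t_r),\quad (t_1\cdots t_r)^e-1
\]
have no common complex zero. By the Nullstellensatz, the ideal they generate in $\Z[t_1,\dots,t_r]$ contains an integer $c_r>0$. Fix a prime $\ell$ and an element $\varphi\in G$ with $P(\varphi)\Lambda_\ell=0$.

\emph{Claim: if a $G$-stable submodule $M\subset[\Lambda_\ell]_N$ is generated by $r$ elements over $\Z_\ell$, then $c_rM$ is generated by $r-1$ elements.}

Let $t_i$ act on $M^{\otimes r}$ by applying $\varphi$ to the $i$-th factor. Then each $P(t_i)$ acts as zero and $t_1\cdots t_r$ acts as $\varphi$, so
\[
c_rM^{\otimes r}\subset(\varphi^e-1)M^{\otimes r}.
\]
The quotient $\bigwedge^rM$ of $M^{\otimes r}$ is a cyclic $\Z_\ell$-module. Hence $G$ acts on it by scalars, and so through $(G/N)^\ab$. Thus $\varphi^e$ acts trivially on it, and $c_r\bigwedge^rM=0$. Now write
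\[
M\simeq\Z_\ell/I_1\oplus\dots\oplus\Z_\ell/I_r\qquad\text{with ideals } I_1\subset\dots\subset I_r .
\]
Then $\bigwedge^rM\simeq\Z_\ell/I_r$, so $c_r$ kills the last summand of $M$. This proves the claim.

Applying the claim successively for $r=n,\dots,1$ shows that $c:=c_1\cdots c_n$ kills $[\Lambda_\ell]_N$. As $c$ does not depend on $\ell$, the group $[\Lambda]_N$ is a quotient of $(\Z/c\Z)^n$. We take $D=c^n$.
\end{proof}

\subsection{Frobenius elements and \'etale cohomology}\label{sec:frobenius}
Let $k$ be a finitely generated field of characteristic $p\geq0$. A \textbf{model} of $k$ is a normal, finitely generated subring $R\subset k$ with fraction field $k$. A maximal ideal $\m\subset R$ has a finite residue field $\F_q$. A \textbf{Frobenius element} at $\m$ is an element of a decomposition group above $\m$ in $\Gal_k$ that induces $a\mapsto a^q$ on the residue field.

Every model has maximal ideals $\m_1,\m_2$ such that each prime $\ell\neq p$ is invertible modulo at least one of them. If $p>0$, any choice works. If $p=0$, take two different residue characteristics.

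The following application is not used in Section \ref{sec:pi1}.

\begin{thm}[{\cite[Theorem D]{Ste}}]\label{thm:D}
Let $X/k$ be smooth and proper, let $i\neq2j$, and put $\Lambda=\mathrm{H}^i(X_{\bar k},\widehat\Z^{(p')}(j))$. As $L/k$ ranges over the Galois extensions with $e\Gal(L/k)^\ab=0$, for a fixed $e\geq1$, the groups $[\Lambda]_{\Gal_L}$ are finite and their orders divide a fixed positive integer.
\end{thm}

\begin{proof}
By Proposition \ref{prop:criterion} it is enough to show that $\Lambda$ is expanding. Almost all $\Lambda_\ell$ are torsion-free, by Gabber's theorem \cite{Gab}, combined with \cite{dJ} if $X$ is not projective. So the orders of their torsion subgroups divide a single integer $c>0$.

Spread $X$ out to a smooth proper scheme over a model $R$. Let $\varphi$ be a Frobenius element at a maximal ideal $\m$ with residue field $\F_q$, and replace $\varphi$ by $\varphi^{-1}$ if $i>2j$. By smooth proper base change and \cite[Corollaire 3.3.9]{Del}, the characteristic polynomial $P_\m$ of $\varphi$ on $\Lambda_\ell\otimes\Q_\ell$ is rational and independent of $\ell\nmid q$, and its roots have absolute value $q^{|i-2j|/2}>1$. Take $n=\deg P_{\m_1}+c$, and obtain $P$ from $P_{\m_1}P_{\m_2}$ by clearing denominators and then multiplying by $c$.
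\end{proof}

\section{\'Etale fundamental groups}\label{sec:pi1}

For a geometrically connected variety $X$ over a field $k$ of characteristic $p\geq0$, put
\[
\Lambda(X):=\pi_1(X_{\bar k})^{\ab,(p')}.
\]
This is a $\Gal_k$-module through the exact sequence $1\to\pi_1(X_{\bar k})\to\pi_1(X)\to\Gal_k\to1$. If $X'$ is a geometrically connected variety over an extension $K$ of $k$, a $k$-morphism $X'\to X$ induces a map $\Lambda(X')\to\Lambda(X)$ that is equivariant along $\Gal_K\to\Gal_k$.

This map is bijective if $K/k$ is finite and $X'=(X_K)_{\mathrm{red}}$, because universal homeomorphisms do not change $\pi_1$. By Remark \ref{rem:quotient}, when proving that $\Lambda(X)$ is expanding we may therefore enlarge $k$ by a finite extension and pass to the reduced scheme.

\subsection{Curves}
We use Weil's theorem in the following form \cite[\S\S19, 21]{Mum}. For an abelian variety $A/\F_q$ and $\ell\nmid q$, the characteristic polynomial of Frobenius on $T_\ell A$ lies in $\Z[t]$ and is independent of $\ell$, and its complex roots have absolute value $q^{1/2}$.

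\begin{lem}\label{lem:curve}
If $C$ is a smooth, affine, geometrically connected curve over a finitely generated field $k$, then $\Lambda(C)$ is expanding.
\end{lem}

\begin{proof}
After a finite extension of $k$, we have $C=\overline C\setminus S$, where $\overline C$ is a smooth projective curve and $S$ is a finite set of rational points. Let $J$ be the Jacobian of $\overline C$. For $\ell\neq p$, the inertia groups at $S$ give the standard exact sequence of $\Gal_k$-modules
\[
\Z_\ell(1)^S\longrightarrow\Lambda(C)_\ell\longrightarrow T_\ell J\longrightarrow0 .
\]
Hence $\Lambda(C)_\ell$ is generated by $n=\#S+2\dim J$ elements.

Extend $J$ to an abelian scheme over a model $R$ of $k$. Let $\varphi$ be a Frobenius element at a maximal ideal $\m$ with residue field $\F_q$, and let $W_\m\in\Z[t]$ be the Frobenius polynomial of the reduction of $J$ at $\m$. For $\ell\nmid q$, the element $\varphi$ acts on $\Z_\ell(1)$ as $q$, and $W_\m(\varphi)$ kills $T_\ell J$. So
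\[
P_\m(\varphi)\Lambda(C)_\ell=0,\qquad\text{where } P_\m:=(t-q)W_\m .
\]
The roots of $P_\m$ have absolute value $q$ or $q^{1/2}$. Take $P=P_{\m_1}P_{\m_2}$, with $\m_1,\m_2$ as in Section \ref{sec:frobenius}.
\end{proof}

\begin{lem}\label{lem:line}
Let $X$ be a geometrically connected variety over a field $k$. Let $f\colon X\to\A^d_k$ be \'etale, with $d\geq1$, and let $x\in X(k)$ satisfy $f(x)=0$. Put $K=k(u_1,\dots,u_d)$ with indeterminates $u_i$, and let
\[
C:=X\times_{\A^d_k}\A^1_K
\]
be the pullback along the line $t\mapsto(u_1t,\dots,u_dt)$. Then $C$ is a smooth, geometrically connected curve over $K$, and $\pi_1(C_{\overline K})\to\pi_1(X_{\bar k})$ is surjective.
\end{lem}

\begin{proof}
Being \'etale over $\A^1_K$, the scheme $C$ is a smooth curve. The other two assertions follow once we show that every connected finite \'etale cover $Y\to X_{\bar k}$ stays connected after pullback to $C_{\overline K}$. This pullback is the base change to $\overline K$ of
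\[
Z:=Y\times_{\A^d_{\bar k}}\A^1_{\bar k(u)} .
\]

Let $z_1,\dots,z_d$ be the coordinates on $\A^d$. As $Y$ is connected and \'etale over $\A^d_{\bar k}$, it is integral, and $\bar k(Y)$ is finite over $\bar k(z)$. Under $z_i=u_it$ the function field of the line is $\bar k(u)(t)=\bar k(z)(t)$, with $t$ transcendental over $\bar k(z)$. So the generic fiber of $Z\to\A^1_{\bar k(u)}$ is the spectrum of
\[
\bar k(Y)\otimes_{\bar k(z)}\bar k(z)(t)=\bar k(Y)(t),
\]
which is a single point. Since $Z$ is \'etale over the line, each of its components meets the generic fiber. Hence $Z$ is connected.

Finally, a point $y\in Y(\bar k)$ above $x$ gives a $\bar k(u)$-rational point $(y,0)$ of $Z$. A connected variety with a rational point is geometrically connected.
\end{proof}

\subsection{Geometrically unibranch varieties}
In this subsection, $k$ is a finitely generated field of characteristic $p\geq0$, and $X/k$ is a geometrically connected, geometrically unibranch variety.

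\begin{prop}\label{prop:expanding}
The $\Gal_k$-module $\Lambda(X)$ is expanding.
\end{prop}

\begin{proof}
Enlarging $k$ by a finite extension and passing to the reduced scheme preserve the hypotheses. So we may assume that $X$ has a smooth rational point $x$. Choose an affine open neighborhood $X^\circ$ of $x$ and an \'etale map $X^\circ\to\A^d_k$ sending $x$ to $0$.

A connected finite \'etale cover of $X_{\bar k}$ is geometrically unibranch, hence irreducible, so it stays connected over $X^\circ_{\bar k}$. Thus $X^\circ$ is geometrically connected and $\Lambda(X^\circ)\to\Lambda(X)$ is surjective. If $d=0$, both groups vanish. Otherwise Lemma \ref{lem:line} provides a smooth affine curve $C$ over the finitely generated field $K$ and surjections
\[
\Lambda(C)\twoheadrightarrow\Lambda(X^\circ)\twoheadrightarrow\Lambda(X).
\]
Now apply Lemma \ref{lem:curve} and Remark \ref{rem:quotient}.
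\end{proof}

The next statement yields both Theorem C(2) and Theorem A.

\begin{cor}\label{cor:quotients}
Let $\rho\colon\pi_1(X)\twoheadrightarrow\Gamma$ be a profinite quotient, and put $\Delta=\rho(\pi_1(X_{\bar k}))$. Let $U\subset\Gamma$ be an open subgroup such that $\bigl(U/(U\cap\Delta)\bigr)^\ab$ has finite exponent. Then $H^{\ab,(p')}$ is finite for every subgroup $H$ with $U\cap\Delta\subset H\subset\Delta$.
\end{cor}

\begin{proof}
Write $\rho^{-1}(U)=\pi_1(Y)$ for a connected finite \'etale cover $Y\to X$, and let $\Gal_{k'}$ be the image of $\pi_1(Y)$ in $\Gal_k$. Then $Y$ is a geometrically connected, geometrically unibranch variety over the finite extension $k'$ of $k$. Its geometric fundamental group is $\rho^{-1}(U)\cap\pi_1(X_{\bar k})$, which $\rho$ maps onto $U\cap\Delta$. We get a surjection
\[
\Lambda(Y)\twoheadrightarrow M:=(U\cap\Delta)^{\ab,(p')},
\]
equivariant along $\Gal_{k'}\to G:=U/(U\cap\Delta)$, where $G$ acts by conjugation. By Proposition \ref{prop:expanding} and Remark \ref{rem:quotient}, $M$ is an expanding $G$-module. Proposition \ref{prop:criterion} with $N=1$ shows that $M$ is finite. As $U\cap\Delta$ is open in $H$, the image of $M$ in $H^{\ab,(p')}$ has finite index.
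\end{proof}

\begin{thm}[Theorem C]\label{thm:C}
Let $L/k$ be a Galois extension with $e\Gal(L/k)^\ab=0$, where $e\geq1$.
\begin{enumerate}
\item The group $[\Lambda(X)]_{\Gal_L}$ is finite, of order dividing an integer that depends only on $X/k$ and $e$.
\item Let $\Gal_k$ act on $\pi_1(X_{\bar k})$ through a section of $\pi_1(X)\to\Gal_k$. Then $H^{\ab,(p')}$ is finite for every open subgroup $H$ of $\Delta:=[\pi_1(X_{\bar k})]_{\Gal_L}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Combine Propositions \ref{prop:expanding} and \ref{prop:criterion}.

(2) Since $\Gal_L$ is normal in $\Gal_k$, the group $\Gal(L/k)$ acts on $\Delta$, and $\Gamma:=\Delta\rtimes\Gal(L/k)$ is a quotient of $\pi_1(X)=\pi_1(X_{\bar k})\rtimes\Gal_k$. Choose an open normal subgroup of $\Gamma$ whose intersection $H'$ with $\Delta$ lies in $H$. Corollary \ref{cor:quotients} applies to $U=H'\rtimes\Gal(L/k)$.
\end{proof}

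\subsection{Arithmetic schemes}
Let $\X/\cO_F$ be an arithmetic scheme. It is normal and flat with connected generic fiber, so it is integral and $\pi_1(\X_F)\to\pi_1(\X)$ is surjective. Hence $\pi_1^{\geo}(\X/\cO_F)$ is normal in $\pi_1(\X)$, and the quotient is a quotient of $\Gal_F$. We write it as
\[
\pi_1(\X)/\pi_1^{\geo}(\X/\cO_F)=\Gal(L/F).
\]

\begin{lem}\label{lem:constants}
The group $\Gal(L/F)$ is FAb.
\end{lem}

\begin{proof}
Step 1: \emph{The inertia groups of $L/F$ at finite primes are finite, and they are trivial above almost all primes of $F$.}

Let $\p$ be a maximal ideal of $\cO_F$ with uniformizer $\varpi$. The fiber $\X_\p$ is nonempty by surjectivity; let $\xi$ be one of its generic points. By flatness and normality, $\cO_{\X,\xi}$ is a discrete valuation ring. Let $m_\p\geq1$ be the valuation of $\varpi$ in it. Since $\X_F$ is geometrically reduced, almost all fibers are reduced \cite[9.7.7]{EGA}. So $m_\p=1$ for almost all $\p$.

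Let $E/F$ be a finite Galois subextension of $L/F$. The surjection $\pi_1(\X)\to\Gal(E/F)$ defines a connected finite \'etale cover $\Y\to\X$ with generic fiber $\X_F\times_FE$. Choose $\eta\in\Y$ above $\xi$. As the cover is \'etale, $\cO_{\Y,\eta}$ is a discrete valuation ring whose normalized valuation $w$ satisfies $w(\varpi)=m_\p$. Its fraction field contains $E$, and $w|_E$ is a positive integer multiple of the normalized valuation of a prime of $E$ above $\p$. Hence the ramification index of $\p$ in $E$ divides $m_\p$. This holds for every $E$, so the inertia groups of $L/F$ above $\p$ have order dividing $m_\p$.

Step 2: Let $\Gal(L/E)$ be any open subgroup. Each finite prime of $E$ has a single inertia subgroup in $\Gal(L/E)^\ab$. By Step 1 these subgroups are finite and almost all trivial, so together they generate a finite subgroup. The quotient by it is the Galois group of an abelian extension of $E$ unramified at all finite primes. By class field theory, such an extension lies in the narrow Hilbert class field of $E$ and is finite. Hence $\Gal(L/E)^\ab$ is finite.
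\end{proof}

\begin{thm}[Theorem A]\label{thm:A}
Every open subgroup of $\pi_1^{\geo}(\X/\cO_F)$ has finite abelianization.
\end{thm}

\begin{proof}
Put $\Gamma=\pi_1(\X)$ and $\Delta=\pi_1^{\geo}(\X/\cO_F)$, and let $H\subset\Delta$ be open. Choose an open subgroup $U\subset\Gamma$ with $U\cap\Delta\subset H$. Then $U/(U\cap\Delta)$ is open in $\Gal(L/F)$, so its abelianization is finite by Lemma \ref{lem:constants}. The variety $\X_F$ is normal, hence geometrically unibranch. Corollary \ref{cor:quotients}, with $X=\X_F$ and $p=0$, shows that $H^\ab$ is finite.
\end{proof}

\begin{cor}[Schmidt {\cite[Corollary 3.3]{Sch}}]\label{cor:schmidt}
The group $\pi_1(\X)$ is FAb.
\end{cor}

\begin{proof}
Let $U\subset\pi_1(\X)$ be open, and let $\Delta$ be as above. The sequence
\[
(U\cap\Delta)^\ab\to U^\ab\to\bigl(U/(U\cap\Delta)\bigr)^\ab\to0
\]
is exact. Its outer terms are finite by Theorem \ref{thm:A} and Lemma \ref{lem:constants}.
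\end{proof}

\begin{thebibliography}{Mum70}

\bibitem[BC26]{BC} J.-B. Bost and F. Charles, \emph{Quasi-projective and formal-analytic arithmetic surfaces}, 2026; preprint version arXiv:2206.14242.

\bibitem[Che26]{Che} P. Chenal, \emph{A proper arithmetic surface with infinite \'etale fundamental group}, arXiv:2610.05972.

\bibitem[Del80]{Del} P. Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem[dJ96]{dJ} A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES \textbf{83} (1996), 51--93.

\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem[Gab83]{Gab} O. Gabber, \emph{Sur la torsion dans la cohomologie $\ell$-adique d'une vari\'et\'e}, C. R. Acad. Sci. Paris S\'er. I \textbf{297} (1983), 179--182.

\bibitem[Hru01]{Hru} E. Hrushovski, \emph{The Manin--Mumford conjecture and the model theory of difference fields}, Ann. Pure Appl. Logic \textbf{112} (2001), 43--115.

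\bibitem[Jou83]{Jou} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progr. Math. \textbf{42}, Birkh\"auser, 1983.

\bibitem[KL81]{KL} N. M. Katz and S. Lang, \emph{Finiteness theorems in geometric classfield theory}, Enseign. Math. (2) \textbf{27} (1981), 285--319.

\bibitem[Kol02]{Kol} J. Koll\'ar, \emph{Rationally connected varieties and fundamental groups}, arXiv:math/0203174.

\bibitem[KP26]{KP} T. Keller and C. Pagano, \emph{Golod--Shafarevich for arithmetic surfaces}, arXiv:2610.06461.

\bibitem[Lu26]{Lu} F. Lu, \emph{Finiteness for \'etale fundamental groups of N\'eron models}, arXiv:2607.00232.

\bibitem[MB01]{MB} L. Moret-Bailly, \emph{Probl\`emes de Skolem sur les champs alg\'ebriques}, Compositio Math. \textbf{125} (2001), 1--30.

\bibitem[Mum70]{Mum} D. Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Sch02]{Sch} A. Schmidt, \emph{Tame coverings of arithmetic schemes}, Math. Ann. \textbf{322} (2002), 1--18.

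\bibitem[SS03]{SS} M. Spie\ss\ and T. Szamuely, \emph{On the Albanese map for smooth quasi-projective varieties}, Math. Ann. \textbf{325} (2003), 1--17.

\bibitem[Ste26]{Ste} B. Steklov, \emph{Galois coinvariants and fundamental groups of arithmetic schemes}, arXiv:2610.16760.

\end{thebibliography}
\end{document}
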